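\documentclass[amsmath,amssymb,prd,onecolumn,nofootinbib,12pt]{revtex4}
\begin{document}

\title{Off-Shell ADT Conserved Quantities in Palatini Gravity with Free or Flat Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when off-shell Abbott-Deser-Tekin (ADT) potentials exist in Palatini gravity, for covariant Lagrangians of any derivative order with torsion, non-metricity and tensor matter. If the connection is free, every generalized Killing vector has a potential, which we give in closed form. If the connection is constrained to be flat, the ADT identity acquires a bulk term, which we compute without Lagrange multipliers. A local potential then exists if and only if the rigid transformation of the parallel structure induced by the Killing vector extends to a gauge symmetry of the linearized theory that leaves the metric fixed. Under explicit non-degeneracy conditions, it follows that quadratic torsion theories and $f(\mathbb T)$ gravity have no potential for angular momentum, and that quadratic non-metricity theories and $f(\mathbb Q)$ gravity have none for any Killing vector. We also prove that an invariant flat connection cannot be smooth at a bifurcation two-sphere. Finally, we derive the first law with the bulk term included and verify it on an exact family of $f(\mathbb T)$ black holes.
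\end{abstract}

\maketitle

\section{Introduction}

In a generally covariant theory, the mass and angular momentum of a source are read off from the field on a surrounding surface. The ADM integrals \cite{ADM} do this at flat spatial infinity, and the Abbott-Deser-Tekin (ADT) construction \cite{ADT} does it on curved backgrounds with a Killing vector. The characteristic property of the ADT potential is a Gauss law. To first order in the perturbation, its flux changes only when the surface is moved across matter, and it then changes by the Killing charge of that matter. The covariant phase space method \cite{IW} and the cohomological method \cite{AT,BB} give charges with the same property. The ADT formalism was taken off shell in \cite{offshell}.

Noether potentials for an independent connection have a long history \cite{Hehl,Obukhov,BMR}. Ding and Zhai \cite{DZ} carried the off-shell ADT formalism over to this setting and found the potential explicitly for Lagrangians $L(g,R,T,Q)$. Higher-derivative Lagrangians were treated later, without torsion by Heisenberg, Kuhn and Walleghem \cite{HKW}, and without non-metricity by Ram\'irez and Bonder \cite{RB}.

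Teleparallel theories, in which the connection is flat, are less well understood. In \cite{DZ} flatness was imposed by Lagrange multipliers, and the multiplier terms were then discarded. Most other work on charges and entropy concerns the teleparallel equivalents of Einstein's theory \cite{EPT,Hammad,trinity,HKW}. The closest recent work is that of Koivisto \cite{Koivisto}, who obtains Hamiltonian charges on a given surface with Dirichlet data for general first-order teleparallel Lagrangians, and applies them in the Einstein-equivalent case. For $f(\mathbb T)$ gravity, Miao, Li and Miao \cite{MLM} found from the field equations that the usual first law fails. To our knowledge, it has not been decided which teleparallel theories possess a Gauss law at all.

We answer this question by a necessary and sufficient condition that holds at every derivative order. The off-shell character of the ADT identity is what makes this possible. A teleparallel solution does not solve the equation of a free connection, but the identity still applies to it, so no multiplier is needed. We find that the teleparallel potential of \cite{DZ} lacks two terms. One of them is a bulk term that, in the non-degenerate modified theories, cannot be removed by any local change of the potential.

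Sect.~\ref{s2} fixes the notation. In Sect.~\ref{s3} we construct the currents and potentials and prove the existence criterion. Sect.~\ref{s4} applies it to the Einstein-equivalent, quadratic, $f(\mathbb T)$ and $f(\mathbb Q)$ theories. Sect.~\ref{s5} treats black holes, and Sect.~\ref{s6} concludes.

\section{Palatini theories and flat connections}\label{s2}

Spacetime is connected, has dimension $D\ge3$, and all fields are smooth. We use the conventions of \cite{DZ},
\begin{equation}
\nabla_\mu v^\lambda=\partial_\mu v^\lambda+\Gamma^\lambda{}_{\mu\nu}v^\nu,\qquad
T^\lambda{}_{\mu\nu}=-2\Gamma^\lambda{}_{[\mu\nu]},\qquad
Q_{\alpha\mu\nu}=-\nabla_\alpha g_{\mu\nu},\qquad T_\mu=T^\lambda{}_{\mu\lambda}.
\end{equation}
A ring marks Levi-Civita quantities, and $N=\Gamma-\mathring\Gamma$ is the distortion.

We regard $(\Gamma_\mu)^\lambda{}_\nu=\Gamma^\lambda{}_{\mu\nu}$ as a matrix, with curvature $\mathsf R_{\mu\nu}=2\partial_{[\mu}\Gamma_{\nu]}+[\Gamma_\mu,\Gamma_\nu]$. A matrix $X$ is paired with a dual matrix by $\langle P,X\rangle=P_\lambda{}^\nu X^\lambda{}_\nu$. It acts on a tensor $t$ as $X\triangleright t$, with $+X$ on each upper index and $-X$ on each lower index. The operator $\mathcal D_\mu$ is $\partial_\mu$ plus connection terms on the matrix indices only. For a tensor $t$ and a vector density $\tilde v^\mu$,
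\begin{equation}\label{var}
\delta\nabla_\mu t=\nabla_\mu\delta t+\delta\Gamma_\mu\triangleright t,\qquad
\delta\mathsf R_{\mu\nu}=2\mathcal D_{[\mu}\delta\Gamma_{\nu]},\qquad
(\nabla_\mu-T_\mu)\tilde v^\mu=\partial_\mu\tilde v^\mu .
\end{equation}
To a vector field $\xi$, which is never varied, we associate the matrix
\begin{equation}
A^\lambda{}_\nu=\partial_\nu\xi^\lambda+\Gamma^\lambda{}_{\sigma\nu}\xi^\sigma ,
\end{equation}
written $\bar\nabla_\nu\xi^\lambda$ in \cite{DZ}. Then
\begin{gather}
\mathcal L_\xi t=\xi^\mu\nabla_\mu t-A\triangleright t,\qquad
\mathcal L_\xi\Gamma_\mu=\mathcal D_\mu A+\xi^\sigma\mathsf R_{\sigma\mu},\qquad
\delta A=\xi^\mu\delta\Gamma_\mu,\label{lie}\\
\xi^\mu\partial_\nu\tilde v^\nu=\partial_\nu\big(2\xi^{[\mu}\tilde v^{\nu]}\big)+\mathcal L_\xi\tilde v^\mu .\label{cartan}
\end{gather}
The fields are $\Phi=(g,\Gamma,\psi)$, where $\psi$ is any collection of tensors. We call $\xi$ a generalized Killing vector if $\mathcal L_\xi\Phi=0$.

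A flat connection locally has a parallel coframe $\omega^I{}_\mu$, with $\Gamma_\mu=\omega^{-1}\partial_\mu\omega$. Its variations are \cite{Hohmann}
\begin{equation}
\delta\Gamma_\mu=\mathcal D_\mu\chi,\qquad \chi=\omega^{-1}\delta\omega .
\end{equation}
There are three flat sectors. In each, a perturbation consists of $\delta g$, $\delta\psi$ and one more unconstrained tensor $u$.
\begin{itemize}
\item[(G)] General, $\mathsf R=0$. Here $u=\chi$.
\item[(M)] Metric, $\mathsf R=Q=0$. The coframe is orthonormal, so $\chi_{(\mu\nu)}=\frac12\delta g_{\mu\nu}$, and $u_{\mu\nu}=\chi_{[\mu\nu]}$.
\item[(S)] Symmetric, $\mathsf R=T=0$. Here $\omega^I=dy^I$ and $\delta y^I=\zeta^\mu\partial_\mu y^I$, so $\chi^\lambda{}_\nu=\nabla_\nu\zeta^\lambda$, and $u=\zeta$.
\end{itemize}
We consider perturbations for which $u$ is globally defined. This is no restriction on a simply connected region.

For a flat connection, Eq.~\eqref{lie} shows that a generalized Killing vector obeys $\mathcal D_\mu A=0$. It therefore acts rigidly on the coframe, $\mathcal L_\xi\omega=\mathsf a\,\omega$ with $\mathsf a=\omega A\omega^{-1}$ constant \cite{HJKP}. In sector (S) it also acts rigidly on the affine coordinates, $\mathcal L_\xi y=\mathsf a y+\mathsf b$. Holding these constants fixed, we define $\hat A=\omega^{-1}\mathsf a\,\omega$ and $\hat\xi=(\mathsf a y+\mathsf b)^I\partial/\partial y^I$ on neighbouring configurations. On the background they equal $A$ and $\xi$, but
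\begin{equation}\label{hat}
\delta\hat A=[A,\chi],\qquad \delta\hat\xi=[\zeta,\xi].
\end{equation}
The value of $u$ for this rigid transformation is
\begin{equation}
\hat u=\hat A\quad\text{in (G) and (M)},\qquad\qquad \hat u=\hat\xi\quad\text{in (S)}.
\end{equation}

\section{Off-shell ADT current and potential for free and flat connections}\label{s3}

\subsection{Off-shell currents}

Consider the action
\begin{equation}
I=\frac1{16\pi G}\int d^Dx\,\tilde L(t_0,\dots,t_\ell),\qquad t_0=(g,\psi,T,\mathsf R),\qquad t_{i+1}=\nabla t_i ,
\end{equation}
where $\tilde L=\sqrt{-g}L$ is a scalar density built from its tensor arguments. The non-metricity is contained in $t_1$. As in the recursive integration by parts of \cite{IW,HKW,RB}, define
\begin{equation}
\pi_{\ell+1}=0,\qquad \pi_i=\frac{\partial\tilde L}{\partial t_i}-(\nabla_\mu-T_\mu)\pi^\mu_{i+1},
\end{equation}
where $\mu$ is the index dual to the outermost derivative in $t_{i+1}$. Denote by $E$, $V_\lambda{}^{\mu\nu}$ and $\Omega^{\mu\nu}$ the components of $\pi_0$ dual to $\varphi=(g,\psi)$, $T$ and $\mathsf R$. The last two are antisymmetric in $\mu\nu$. By Eq.~\eqref{var},
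\begin{equation}
\delta\tilde L=\pi_0\cdot\delta t_0+\sum_i\Big[\pi^\mu_{i+1}\cdot(\delta\Gamma_\mu\triangleright t_i)+\partial_\mu(\pi^\mu_{i+1}\cdot\delta t_i)\Big].
\end{equation}
Inserting $\delta T$ and $\delta\mathsf R$ gives
\begin{align}
\delta\tilde L&=E\cdot\delta\varphi+\langle P^\mu,\delta\Gamma_\mu\rangle+\partial_\mu\Theta^\mu,\label{dL}\\
\langle P^\mu,X\rangle&=\sum_i\pi^\mu_{i+1}\cdot(X\triangleright t_i)-2\langle\mathcal D_\nu\Omega^{\nu\mu},X\rangle-2V_\lambda{}^{\mu\nu}X^\lambda{}_\nu,\label{P}\\
\Theta^\mu(\delta\Phi)&=\sum_i\pi^\mu_{i+1}\cdot\delta t_i+2\langle\Omega^{\mu\nu},\delta\Gamma_\nu\rangle.\label{Theta}
\end{align}
Introduce
\begin{equation}\label{S}
C=\mathcal D_\mu P^\mu,\qquad \langle\mathsf T,X\rangle=-E\cdot(X\triangleright\varphi),\qquad
S^\mu_\xi=(\mathsf T-C)_\lambda{}^\mu\xi^\lambda+\langle P^\mu,A\rangle .
\end{equation}
We write $\simeq$ for equality up to terms in which $\xi$ is not differentiated. For arbitrary $\xi$, Eq.~\eqref{lie} gives $E\cdot\mathcal L_\xi\varphi+\langle P^\mu,\mathcal L_\xi\Gamma_\mu\rangle\simeq\partial_\mu S^\mu_\xi$. By Eq.~\eqref{dL} and $\mathcal L_\xi\tilde L=\partial_\mu(\xi^\mu\tilde L)$, the omitted term is a divergence for every $\xi$. Taking $\xi$ of compact support shows that it vanishes. This is the Noether identity
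\begin{equation}\label{noether}
E\cdot\mathcal L_\xi\varphi+\langle P^\mu,\mathcal L_\xi\Gamma_\mu\rangle=\partial_\mu S^\mu_\xi .
\end{equation}
Following \cite{offshell,DZ}, the off-shell ADT current is
\begin{equation}\label{j}
j^\mu\equiv2\sqrt{-g}\,\mathcal J^\mu_{\rm ADT}=-\delta S^\mu_\xi+\xi^\mu\big(E\cdot\delta\varphi+\langle P^\nu,\delta\Gamma_\nu\rangle\big).
\end{equation}

\subsection{Off-shell potentials}\label{s3b}

Set
\begin{equation}\label{K}
K^{\mu\nu}_\xi=2V_\lambda{}^{\mu\nu}\xi^\lambda-2\langle\Omega^{\mu\nu},A\rangle .
\end{equation}
From Eqs.~\eqref{lie}, \eqref{P} and \eqref{Theta},
\begin{align}
\Theta^\mu(\mathcal L_\xi\Phi)&\simeq-\sum_i\pi^\mu_{i+1}\cdot(A\triangleright t_i)+2\langle\Omega^{\mu\nu},\mathcal D_\nu A\rangle\nonumber\\
&=-\langle P^\mu,A\rangle-2V_\lambda{}^{\mu\nu}A^\lambda{}_\nu+2\partial_\nu\langle\Omega^{\mu\nu},A\rangle
\simeq-S^\mu_\xi-\partial_\nu K^{\mu\nu}_\xi .
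\end{align}
The two sides of
\begin{equation}\label{JK}
\xi^\mu\tilde L-\Theta^\mu(\mathcal L_\xi\Phi)-S^\mu_\xi=\partial_\nu K^{\mu\nu}_\xi
\end{equation}
can therefore differ only by a term $c^\mu{}_\lambda\xi^\lambda$. Both sides are divergence free for all $\xi$, the left one by Eq.~\eqref{noether}. The coefficient of $\partial_\mu\xi^\lambda$ in the divergence then gives $c^\mu{}_\lambda=0$, so Eq.~\eqref{JK} is exact.

Now vary Eq.~\eqref{JK} and apply Eq.~\eqref{cartan} to $\Theta$:
\begin{equation}
\partial_\nu\big(\delta K^{\mu\nu}_\xi-2\xi^{[\mu}\Theta^{\nu]}\big)=j^\mu+\mathcal L_\xi\big[\Theta^\mu(\delta\Phi)\big]-\delta\big[\Theta^\mu(\mathcal L_\xi\Phi)\big].
\end{equation}
Each of the last two terms equals $\Theta^\mu(\mathcal L_\xi\delta\Phi)$ plus terms linear in $\mathcal L_\xi\Phi$, so they cancel for a generalized Killing vector.

\medskip\noindent\textbf{Result 1.} \emph{For a generalized Killing vector and an arbitrary perturbation, with no field equation imposed,}
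\begin{equation}\label{ADT}
\partial_\nu k^{\mu\nu}=j^\mu,\qquad k^{\mu\nu}\equiv2\sqrt{-g}\,\mathcal Q^{\mu\nu}_{\rm ADT}=\delta K^{\mu\nu}_\xi-2\xi^{[\mu}\Theta^{\nu]},
\end{equation}
\emph{with $\Theta$ and $K$ given by Eqs.~\eqref{Theta} and \eqref{K}.}
\medskip

For $L(g,R,T,Q)$ the only non-zero part of $\pi_1$ is $-\partial\tilde L/\partial Q_{\alpha\mu\nu}$, and we recover the potential of \cite{DZ}. Result 1 is a modest extension of \cite{DZ,HKW,RB}, and it serves as the tool for what follows. Its derivation from Eq.~\eqref{JK} applies to any covariant pair $(\Theta,K)$ obeying Eqs.~\eqref{dL} and \eqref{JK}.

\subsection{The bulk term for flat connections}

In a flat sector, $P^\mu=0$ is not a field equation. Substituting $\delta\Gamma_\mu=\mathcal D_\mu\chi$ gives $\langle P^\mu,\delta\Gamma_\mu\rangle=\partial_\mu\langle P^\mu,\chi\rangle-\langle C,\chi\rangle$, and in sector (S) we integrate by parts once more. Thus
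\begin{equation}\label{red}
E\cdot\delta\varphi+\langle P^\mu,\delta\Gamma_\mu\rangle=\Delta+\partial_\mu\vartheta^\mu,\qquad
\Delta=\mathcal E^{\mu\nu}\delta g_{\mu\nu}+E_\psi\cdot\delta\psi+\mathcal C\cdot u .
\end{equation}
The field equations are $\mathcal E=E_\psi=\mathcal C=0$. The table gives $\Delta$ and $\vartheta$ and defines two more quantities:
\begin{equation}\label{table}
\begin{array}{c|cc}
 &\text{(G), (M)}&\text{(S)}\\ \hline
\Delta&\quad E\cdot\delta\varphi-\langle C,\chi\rangle\quad&\quad E\cdot\delta\varphi+\zeta^\lambda\nabla_\nu C_\lambda{}^\nu\\
\vartheta^\mu&\langle P^\mu,\chi\rangle&\langle P^\mu,\chi\rangle-C_\lambda{}^\mu\zeta^\lambda\\
\sigma^\mu_\xi&\langle P^\mu,\hat A\rangle&\langle P^\mu,\hat A\rangle-C_\lambda{}^\mu\hat\xi^\lambda\\
\mathsf T_\parallel&\mathsf T-C&\mathsf T
\end{array}
\end{equation}
In every sector $\mathsf T_\parallel$ is $2\mathcal E$ plus terms linear in $\mathcal C$ and $E_\psi$. The ADT current of the constrained theory is therefore
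\begin{equation}
j^\mu_\parallel=-\delta(\mathsf T_\parallel)_\lambda{}^\mu\,\xi^\lambda+\xi^\mu\Delta .
\end{equation}
It vanishes for linearized solutions about a solution. Since $\mathcal D_\mu\hat A=0$, we have
\begin{equation}\label{divsigma}
\partial_\mu\sigma^\mu_\xi=-\mathcal C\cdot\hat u
\end{equation}
on every configuration. Hence $\sigma_\xi$ is the Noether current of the rigid transformation.

Insert Eq.~\eqref{red} into Eq.~\eqref{j} and apply Eq.~\eqref{cartan} to $\vartheta$. In sectors (G) and (M) this gives
\begin{equation}\label{step}
j^\mu=j^\mu_\parallel+\partial_\nu\big(2\xi^{[\mu}\vartheta^{\nu]}\big)+\mathcal L_\xi\vartheta^\mu-\delta\langle P^\mu,A\rangle .
\end{equation}
On the background $\mathcal L_\xi P^\mu=0$, and Eq.~\eqref{lie} gives $\mathcal L_\xi\chi=\delta A-[A,\chi]$. Using Eq.~\eqref{hat},
\begin{equation}
\mathcal L_\xi\langle P^\mu,\chi\rangle-\delta\langle P^\mu,A\rangle=-\langle P^\mu,[A,\chi]\rangle-\langle\delta P^\mu,A\rangle=-\delta\langle P^\mu,\hat A\rangle .
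\end{equation}
In sector (S) the right side of Eq.~\eqref{step} contains in addition $\delta C_\lambda{}^\mu\xi^\lambda-C_\lambda{}^\mu[\xi,\zeta]^\lambda=\delta(C_\lambda{}^\mu\hat\xi^\lambda)$.

\medskip\noindent\textbf{Result 2.} \emph{In each flat sector a generalized Killing vector obeys the off-shell identity}
\begin{equation}\label{flat}
\partial_\nu k^{\mu\nu}_\parallel=j^\mu_\parallel-\delta\sigma^\mu_\xi,\qquad
k^{\mu\nu}_\parallel=\delta K^{\mu\nu}_\xi-2\xi^{[\mu}\big(\Theta+\vartheta\big)^{\nu]} .
\end{equation}
\emph{In sectors (G) and (M) the bulk term $\delta\sigma_\xi$ is absent if $A=0$.}
\medskip

This also shows what the multipliers do. If $\langle\lambda^{\mu\nu},\mathsf R_{\mu\nu}\rangle$ is added to $\tilde L$ in sector (G), the connection equation becomes $P^\mu=2\mathcal D_\nu\lambda^{\nu\mu}$, and so $\sigma^\mu_\xi=2\partial_\nu\langle\lambda^{\nu\mu},\hat A\rangle$. The multiplier is a primitive of the bulk term, tied to the other fields only by a differential equation. Discarding it loses both $\sigma_\xi$ and $\vartheta$.

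\subsection{When a local potential exists}

We now ask whether some other choice of potential removes the bulk term. Let the background be a solution, and let $\mathcal F=(E_\psi,\mathcal C)$ denote all the equations except that of the metric. By a \emph{local ADT potential} for $\xi$ we mean an antisymmetric density $\bar k^{\mu\nu}$, linear in $(\delta g,\delta\psi,u)$ and finitely many of their derivatives, such that
\begin{equation}\label{def}
\partial_\nu\bar k^{\mu\nu}=j^\mu_\parallel+M^\mu[\delta\mathcal F]
\end{equation}
for all perturbations and for some linear differential operator $M^\mu$. The coefficients of $\bar k$ and $M$ may be any smooth functions, even non-local functionals of the background. Expressions local in $\delta\Gamma$ are included.

Equation \eqref{def} is the off-shell form of the Gauss law. A weak source $\tau^{\mu\nu}$ that couples only to the metric leaves $\delta\mathcal F=0$, and the right side becomes $16\pi G\sqrt{-g}\,\tau^\mu{}_\nu\xi^\nu$.

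We use the link between conserved forms and gauge identities that underlies \cite{AT,BB}, but we need no regularity assumption and no list of the gauge symmetries. By Eqs.~\eqref{divsigma} and \eqref{flat},
\begin{equation}\label{divj}
\partial_\mu j^\mu_\parallel=-\hat u\cdot\delta\mathcal C .
\end{equation}
Suppose that Eq.~\eqref{def} holds. Its divergence shows that the operator
\begin{equation}\label{Z}
Z[e]=(0,\hat u)\cdot e-\partial_\mu M^\mu[e]
\end{equation}
satisfies $Z[\delta\mathcal F]=0$ for all perturbations. Its formal adjoint $\mathcal G=Z^\dagger$ maps a function $\varepsilon$ to a pair $(\delta\psi,u)$, and $\mathcal G[1]=(0,\hat u)$. For $\varepsilon$ of compact support, $\int\mathcal G[\varepsilon]\cdot\delta\mathcal F=0$ for all perturbations. The linearized field operator at a solution is formally self-adjoint, because it is the Hessian of the action. Hence $\delta g=0$, $(\delta\psi,u)=\mathcal G[\varepsilon]$ solves all the linearized equations. By locality this holds for every $\varepsilon$.

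Conversely, let $\mathcal G$ be an operator with these two properties. Integration by parts puts $Z=\mathcal G^\dagger$ in the form \eqref{Z}, and self-adjointness gives $Z[\delta\mathcal F]=0$. By Eq.~\eqref{divj}, the current $j^\mu_\parallel+M^\mu[\delta\mathcal F]$ is then identically conserved. An identically conserved current that is linear and local in arbitrary fields is the divergence of an antisymmetric density of the same kind \cite{Wald90}. This gives $\bar k$.

\medskip\noindent\textbf{Result 3.} \emph{On a solution of any theory in a flat sector, a generalized Killing vector has a local ADT potential if and only if there is a linear differential operator $\mathcal G$ such that}
\begin{itemize}
\item[(a)] \emph{$\delta g=0$, $(\delta\psi,u)=\mathcal G[\varepsilon]$ solves the linearized equations for every function $\varepsilon$, and}
\item[(b)] \emph{$\mathcal G[1]=(0,\hat u)$.}
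\end{itemize}

Call a solution \emph{non-degenerate} if there is a non-empty open set on which (a) forces $\mathcal G=0$. For such a solution, (b) requires $\hat u=0$ on that set. Then $\hat u=0$ everywhere, since $A$ is parallel and $\xi$ is a Killing vector. Combining this with Result 2, a non-degenerate solution has the following properties.
\begin{itemize}
\item In (G) and (M), a local potential exists exactly when $A=0$, and $k_\parallel$ is one.
\item In (S), no non-zero generalized Killing vector has a local potential.
\end{itemize}
At a zero of a non-trivial Killing vector one has $A=\partial\xi\neq0$. The first property therefore excludes the generator of rotations about any regular axis.

\section{Off-shell ADT potentials in teleparallel models}\label{s4}

\subsection{Equivalents of Einstein-Hilbert theory and their scalar extensions}

Define
\begin{equation}
B^\mu=g^{\alpha\beta}N^\mu{}_{\alpha\beta}-g^{\mu\nu}N^\sigma{}_{\sigma\nu},\qquad
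\mathbb G=g^{\mu\nu}\big(N^\alpha{}_{\mu\sigma}N^\sigma{}_{\alpha\nu}-N^\alpha{}_{\alpha\sigma}N^\sigma{}_{\mu\nu}\big).
\end{equation}
For a flat connection $\mathbb G=\mathring R+\mathring\nabla_\mu B^\mu$ \cite{GTQ}. Up to sign conventions, $\mathbb G$ is the usual torsion scalar $\mathbb T$ in (M) and the non-metricity scalar $\mathbb Q$ in (S). If $f''\neq0$, the Lagrangian $f(\mathbb G)$ is equivalent to $\phi\mathbb G-U(\phi)$, with $\phi=f'$ and $U=\phi\mathbb G-f$. Writing $\phi_\mu=\partial_\mu\phi$ and dropping a divergence, we take
\begin{equation}\label{Lphi}
\tilde L=\sqrt{-g}\,\big(\phi\mathring R-B^\mu\phi_\mu-U\big).
\end{equation}

Put $h_{\mu\nu}=\delta g_{\mu\nu}$, $h=h^\mu{}_\mu$ and $\mathring\Theta^\mu=\mathring\nabla_\nu h^{\mu\nu}-\mathring\nabla^\mu h$. Then $\delta\mathring R=-\mathring R^{\mu\nu}h_{\mu\nu}+\mathring\nabla_\mu\mathring\Theta^\mu$. At fixed $\Gamma$ we also have $\delta B^\mu=-\mathring\Theta^\mu-h^{\alpha\beta}N^\mu{}_{\alpha\beta}+h^{\mu\nu}N^\sigma{}_{\sigma\nu}$. Direct variation gives
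\begin{equation}\label{Tphi}
\Theta^\mu=\sqrt{-g}\,\big(\phi\mathring\Theta^\mu-B^\mu\delta\phi\big),\qquad
\langle P^\mu,X\rangle=2\sqrt{-g}\,X^{[\mu\nu]}\phi_\nu .
\end{equation}
For a diffeomorphism, $\mathring\Theta^\mu\simeq-2\mathring\nabla_\nu\mathring\nabla^{[\mu}\xi^{\nu]}$ and $S^\mu_\xi\simeq-2\sqrt{-g}\,\phi_\nu\mathring\nabla^{[\mu}\xi^{\nu]}$. By the argument of Sect.~\ref{s3b}, Eq.~\eqref{JK} holds with $K^{\mu\nu}_\xi=2\sqrt{-g}\,\phi\mathring\nabla^{[\mu}\xi^{\nu]}$. Hence
\begin{equation}\label{kphi}
k^{\mu\nu}_\parallel=\phi\,k^{\mu\nu}_{\rm GR}+2\sqrt{-g}\,\delta\phi\,\big(\mathring\nabla^{[\mu}\xi^{\nu]}+\xi^{[\mu}B^{\nu]}\big)-2\xi^{[\mu}\vartheta^{\nu]},
\end{equation}
where $k^{\mu\nu}_{\rm GR}=\delta(2\sqrt{-g}\,\mathring\nabla^{[\mu}\xi^{\nu]})-2\sqrt{-g}\,\xi^{[\mu}\mathring\Theta^{\nu]}$ is the potential of general relativity.

The three Einstein-equivalent theories have $\phi\equiv1$, not varied. Then $P=\vartheta=\sigma_\xi=0$ and $k_\parallel=k_{\rm GR}$ for every flat connection. This agrees with Result 3, since $\mathcal G[\varepsilon]=\varepsilon\hat u$ is a gauge symmetry of these theories.

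\subsection{Quadratic teleparallel theories}

To test for non-degeneracy we use symbols. The order-$m$ symbol of an operator of order at most $m$ is obtained by keeping the terms with $m$ derivatives and replacing $\partial_\mu$ by a covector $q_\mu$. It is a polynomial in $q$, so it is zero if it vanishes for an open set of $q$.

In sector (M), the theory considered in \cite{DZ} is
\begin{equation}\label{ngr}
L=c_1T_{\lambda\mu\nu}T^{\lambda\mu\nu}+c_2T_{\lambda\mu\nu}T^{\mu\lambda\nu}+c_3T_\mu T^\mu .
\end{equation}
Its linearized equations are of second order in $\chi$. On any background, their symbol is proportional to the bilinear form obtained by evaluating $L$ on $T_{\lambda\mu\nu}=q_\nu z_{\lambda\mu}-q_\mu z_{\lambda\nu}$. Take $q$ spacelike and of unit length. Label its direction by $\perp$ and the orthogonal directions by $i,j$. The form is
\begin{equation}
(2c_1+c_2+c_3)z_{\perp i}z_\perp{}^i+(2c_1-c_2)z_{[ij]}z^{[ij]}+(2c_1+c_2)z_{(ij)}z^{(ij)}+c_3(z_i{}^i)^2 .
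\end{equation}
If $\mathcal G$ obeys (a), its leading symbol $z$ is antisymmetric and lies in the kernel of this form. It must therefore vanish when
\begin{equation}\label{condM}
(2c_1+c_2+c_3)(2c_1-c_2)\neq0 .
\end{equation}

In sector (S), with $Q_\alpha=Q_{\alpha\mu}{}^\mu$ and $\check Q_\alpha=Q^\mu{}_{\mu\alpha}$, take
\begin{equation}\label{newer}
L=d_1Q_{\alpha\mu\nu}Q^{\alpha\mu\nu}+d_2Q_{\alpha\mu\nu}Q^{\mu\alpha\nu}+d_3Q_\alpha Q^\alpha+d_4\check Q_\alpha\check Q^\alpha+d_5Q_\alpha\check Q^\alpha .
\end{equation}
If $\zeta=\mathcal G[\varepsilon]$ obeys (a), subtracting the diffeomorphism generated by $\zeta$ gives a linearized solution $h=-\mathcal L_\zeta g$ with $\Gamma$ fixed. The symbol of the equations for $h$ is found by evaluating $L$ on $Q_{\alpha\mu\nu}=q_\alpha h_{\mu\nu}$. With $d=d_1+\dots+d_5$, it is
\begin{equation}
(2d_1+d_2+d_4)h_{\perp i}h_\perp{}^i+d\,h_{\perp\perp}^2+(2d_3+d_5)h_{\perp\perp}h_i{}^i+d_1h_{ij}h^{ij}+d_3(h_i{}^i)^2 .
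\end{equation}
If $z$ is the leading symbol of $\zeta$, that of $h$ is $-2q_{(\mu}z_{\nu)}$. It has $h_{ij}=0$ and must lie in the kernel. So $z=0$ when
\begin{equation}\label{condS}
2d_1+d_2+d_4\neq0\qquad\text{and}\qquad(d,\,2d_3+d_5)\neq(0,0).
\end{equation}
The same combinations of couplings appear in the classification of primary constraints \cite{primary}.

\medskip\noindent\textbf{Result 4.} \emph{Under Eq.~\eqref{condM} every solution of the theory \eqref{ngr} is non-degenerate, so only generalized Killing vectors with $A=0$ have a local ADT potential. Under Eq.~\eqref{condS} every solution of the theory \eqref{newer} is non-degenerate, so no non-zero generalized Killing vector has one.}

\subsection{$f(\mathbb T)$ and $f(\mathbb Q)$ theories}

In these theories the leading symbol can have a kernel, and we must go one order further. Set
\begin{equation}
Y_{\mu\nu}=\phi_\alpha N^\alpha{}_{\mu\nu}-\phi_\mu N^\sigma{}_{\sigma\nu},\qquad H_{\mu\nu}=\nabla_\mu\phi_\nu .
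\end{equation}
The scalar equation of \eqref{Lphi} is $\mathbb G=U'(\phi)$, and the trace-reversed equation $E^{\mu\nu}=0$ is the symmetric part of
\begin{equation}\label{eom}
\phi\mathring R_{\mu\nu}=Y_{\mu\nu}+\frac{U}{D-2}\,g_{\mu\nu}.
\end{equation}
In sector (M), Eq.~\eqref{Tphi} gives $\langle C,X\rangle=-2\sqrt{-g}\,Y_{\mu\nu}X^{[\mu\nu]}$. The connection equation is thus $Y_{[\mu\nu]}=0$, and all of Eq.~\eqref{eom} holds. In sector (S) only the symmetric part holds, and the connection equation follows from the other equations by Eq.~\eqref{noether}.

Consider a solution with a point at which $\phi\neq0$, $d\phi\neq0$, and the hyperplane $\ker d\phi$ contains
\begin{itemize}
\item[(i)] a $(D-2)$-plane on which the bilinear form $H$ has rank at least $D-3$ in sector (M), or rank $D-2$ in sector (S), and
\item[(ii)] a non-zero vector that is not an eigenvector of $\mathring R^\mu{}_\nu$.
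\end{itemize}
These conditions persist on a neighbourhood $\mathcal O$. For $q$ not parallel to $d\phi$, let $\Pi_q=\ker d\phi\cap\ker q$. By (i), the plane $\Pi_q$ has the stated rank for an open set of $q$.

Suppose that $(\delta\phi,u)=\mathcal G[\varepsilon]$ obeys (a) and is non-zero on $\mathcal O$. With $\delta g=0$, the variation of Eq.~\eqref{eom} is
\begin{equation}\label{lin}
\phi_\alpha\delta\Gamma^\alpha{}_{\mu\nu}-\phi_\mu\delta\Gamma^\sigma{}_{\sigma\nu}+N^\alpha{}_{\mu\nu}\partial_\alpha\delta\phi-N^\sigma{}_{\sigma\nu}\partial_\mu\delta\phi=\Big(\mathring R_{\mu\nu}-\frac{U'g_{\mu\nu}}{D-2}\Big)\delta\phi ,
\end{equation}
to be symmetrized in sector (S).

\emph{Sector (M).} Let $m$ be the least integer such that, on $\mathcal O$, $\chi$ has order at most $m$ in $\varepsilon$ and $\delta\phi$ has order at most $m-1$. Call the corresponding symbols $z^\alpha{}_\nu$ and $\rho$. With $p_\nu=\phi_\alpha\chi^\alpha{}_\nu$ and $s_\nu=\nabla_\alpha\chi^\alpha{}_\nu$, the first two terms of Eq.~\eqref{lin} are
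\begin{equation}
\nabla_\mu p_\nu-H_{\mu\alpha}\chi^\alpha{}_\nu-\phi_\mu s_\nu .
\end{equation}
At order $m+1$ we find $q_\mu\phi_\alpha z^\alpha{}_\nu=\phi_\mu q_\alpha z^\alpha{}_\nu$. So the image of $z$ lies in $\Pi_q$, and $p$ and $s$ have orders at most $m-1$ and $m$. Contract the order-$m$ symbol of Eq.~\eqref{lin} with $w^\mu\in\Pi_q$. The terms proportional to $q_\mu$ or $\phi_\mu$ drop out, leaving
\begin{equation}\label{M2}
w^\mu H_{\mu\alpha}z^\alpha{}_\nu=\rho\,w^\mu q_\alpha N^\alpha{}_{\mu\nu}.
\end{equation}
Now contract with $\phi^\nu$. The left side vanishes because $z$ is antisymmetric. Using $N_{\alpha\mu\nu}=-N_{\nu\mu\alpha}$ and Eq.~\eqref{eom}, we obtain
\begin{equation}
0=\rho\,w^\mu Y_{\mu\alpha}q^\alpha=\rho\,\phi\,w^\mu\mathring R_\mu{}^\alpha q_\alpha .
\end{equation}
By (ii), there is an open set of $q$ for which some $w\in\Pi_q$ has $w^\mu\mathring R_\mu{}^\alpha q_\alpha\neq0$. Hence $\rho=0$. Equation \eqref{M2} and (i) then show that $z$ has rank at most one for an open set of $q$. An antisymmetric matrix has even rank, so $z=0$. This contradicts the choice of $m$.

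\emph{Sector (S).} Let $m$ be the larger of the orders of $\zeta$ and $\delta\phi$ on $\mathcal O$, and call their order-$m$ symbols $z^\alpha$ and $\rho$. With $p=\phi_\alpha\zeta^\alpha$ and $s=\nabla_\alpha\zeta^\alpha$, the first two terms of Eq.~\eqref{lin} are
\begin{equation}
\nabla_\mu\nabla_\nu p-2H_{\alpha(\mu}\nabla_{\nu)}\zeta^\alpha-\zeta^\alpha\nabla_\mu H_{\nu\alpha}-\phi_{(\mu}\nabla_{\nu)}s .
\end{equation}
At order $m+2$ we find $q_\mu q_\nu\,\phi_\alpha z^\alpha=q_{(\mu}\phi_{\nu)}\,q_\alpha z^\alpha$. So $z\in\Pi_q$, and $p$ and $s$ have orders at most $m-1$ and $m$. Call their symbols at those orders $p_*$ and $s_*$. At order $m+1$,
\begin{equation}\label{S2}
q_{(\mu}v_{\nu)}+\rho\,q_\alpha N^\alpha{}_{\mu\nu}=0,\qquad
v_\nu=p_*q_\nu-2H_{\nu\alpha}z^\alpha-s_*\phi_\nu-\rho N^\sigma{}_{\sigma\nu}.
\end{equation}
It follows that $\rho\,q_\alpha N^\alpha{}_{\mu\nu}w^\mu w^\nu=0$ whenever $q_\mu w^\mu=0$.

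Suppose that $N^\alpha{}_{\mu\nu}w^\mu w^\nu$ were parallel to $w^\alpha$ for all $w$ on an open subset of $\mathcal O$. The geodesics of $g$ would then be straight lines in the coordinates $y^I$. By Beltrami's theorem such a metric has constant curvature \cite{Eisenhart}, which (ii) excludes. Thus, at a dense set of points, some $w$ is not parallel to $N^\alpha{}_{\mu\nu}w^\mu w^\nu$. At such a point the factor multiplying $\rho$ can be made non-zero for an open set of $q$. Hence $\rho=0$, and Eq.~\eqref{S2} gives $v=0$. Contracting $v$ with $w\in\Pi_q$ gives $H(w,z)=0$, so $z=0$ by (i). This again contradicts the choice of $m$.

\medskip\noindent\textbf{Result 5.} \emph{A solution of the theory \eqref{Lphi} that satisfies $\phi\,d\phi\neq0$, (i) and (ii) at one point is non-degenerate. In $f(\mathbb T)$ gravity its generalized Killing vectors have a local ADT potential exactly when $A=0$, and Eq.~\eqref{kphi} is one. In $f(\mathbb Q)$ gravity no non-zero generalized Killing vector has one.}
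\medskip

For a static, spherically symmetric solution in four dimensions, it suffices that at one radius
\begin{equation}\label{sph}
\phi\,\partial_r\phi\neq0,\qquad \Gamma^r{}_{\theta\theta}\neq0,\qquad \mathring R^t{}_t\neq\mathring R^\theta{}_\theta .
\end{equation}
Indeed, the restriction of $H$ to the spheres is rotation invariant and non-zero, and therefore has rank two.

Spherical $f(\mathbb Q)$ solutions with non-constant $\phi$ were studied in \cite{DFHK}. A simple one, for $f=\mathbb G^2$, is
\begin{equation}
ds^2=-r^{16/5}dt^2+\tfrac{81}{25}dr^2+r^2d\Omega^2,\qquad y^0=t,\qquad \vec y=r^{9/5}\vec n(\theta,\varphi),
\end{equation}
where $\vec n$ is the unit radial vector. In units of $(9r)^{-2}$ it has $\mathring R^\mu{}_\nu={\rm diag}(-104,-24,16,16)$, $Y^\mu{}_\nu/\phi={\rm diag}(-80,0,40,40)$ and $\mathbb G=-96$, with $\phi=2\mathbb G$ and $U=\mathbb G^2$. These values satisfy Eq.~\eqref{eom}. Since $\Gamma^r{}_{\theta\theta}=-5r/9$, Eq.~\eqref{sph} holds as well. An example in sector (M) is given in the next section.

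\section{Conserved charges for black hole solutions}\label{s5}

For a closed surface $\Sigma$ of codimension two, define
\begin{equation}
\delta\mathcal Q_\xi(\Sigma)=\frac1{16\pi G}\oint_\Sigma k_\parallel .
\end{equation}
In coordinates where $\Sigma$ lies at constant time $v$ and radius $r$, the integrand is $k^{rv}_\parallel d^{D-2}x$. Likewise, $\int_{\mathcal V}\sigma_\xi$ means $\int\sigma^v_\xi\,d^{D-1}x$ over a region $\mathcal V$ of a slice. If $\mathcal V$ lies between $\Sigma_1$ and $\Sigma_2$, Result 2 gives, for linearized solutions about a solution,
\begin{equation}\label{balance}
\delta\mathcal Q_\xi(\Sigma_2)-\delta\mathcal Q_\xi(\Sigma_1)=\frac1{16\pi G}\,\delta\!\int_{\mathcal V}\sigma_\xi .
\end{equation}
The first law follows by placing $\Sigma_1$ on the horizon. The usual choice is the bifurcation surface \cite{IW}, so we first ask whether that choice is available.

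\subsection{Flat connections at a bifurcation surface}

Let $\xi$ vanish on a closed bifurcation surface $\mathcal B$ with surface gravity $\kappa\neq0$. Suppose that $\Gamma$ is flat, $\xi$-invariant and smooth near $\mathcal B$. On $\mathcal B$ the matrix $A=\partial\xi$ generates the boost of the normal plane, so $\ker A=T\mathcal B$. Since $\mathcal D_\mu A=0$, parallel transport along $\mathcal B$ preserves this kernel. The tangent bundle of $\mathcal B$ therefore carries a flat connection.

We use two classical theorems. A closed orientable surface whose tangent bundle admits a flat connection is a torus \cite{Milnor}. The only parallelizable spheres of positive dimension are $S^1$, $S^3$ and $S^7$ \cite{BMK}. The first settles $D=4$, after passing to the orientable cover if necessary. The second settles spherical horizons, because a flat bundle over a simply connected base is trivial.

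Sector (S) is more restrictive. If $\mathcal B$ is simply connected, any covector at one point extends to a parallel field along $\mathcal B$. Its pullback is closed because $T=0$, so it is exact and vanishes somewhere. Since $T\mathcal B$ is parallel, the pullback then vanishes everywhere. This contradicts the arbitrariness of the initial covector.

\medskip\noindent\textbf{Result 6.} \emph{Let an invariant flat connection be smooth at a closed bifurcation surface $\mathcal B$. If $D=4$, then $\mathcal B$ has zero Euler characteristic. If $D\ge4$ and $\mathcal B$ is a sphere, then $D=5$ or $D=9$. In sector (S), $\mathcal B$ is not simply connected.}
\medskip

No field equation has been used. The torus and the two exceptional spheres do occur in sector (M). For a metric $2\Xi^2dx_+dx_-+r^2\sum_i(\beta^i)^2$, with $\Xi$ and $r$ functions of $x_+x_-$ and $\beta^i$ a global coframe on $\mathcal B$, the coframe $(\Xi\,dx_\pm,\,r\beta^i)$ defines a smooth invariant connection.

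Divergences of the torsion at horizons have been found in particular solutions and theories \cite{singular}, while Schwarzschild frames with finite torsion invariants at the horizon were classified in \cite{LCH}. Result 6 shows that no invariant flat connection extends smoothly over the bifurcation sphere of Schwarzschild or Kerr, in any sector of any theory.

\subsection{The first law}

Suppose first that the background and the perturbation are smooth at $\mathcal B$, and write $\xi=\kappa\xi_0$. Since $\xi=0$ on $\mathcal B$, we have $k_\parallel=\delta K_\xi$ there. For any Lagrangian, Eq.~\eqref{balance} becomes
\begin{equation}\label{law1}
\delta\mathcal Q_\xi(\Sigma)=\frac\kappa{2\pi}\,\delta S,\qquad
S=\frac1{8G}\Big(\oint_{\mathcal B}K_{\xi_0}+\int_{\mathcal V}\sigma_{\xi_0}\Big),
\end{equation}
with $\xi_0$ and its constants $\mathsf a,\mathsf b$ held fixed. In a family of stationary solutions, $\xi_0$ generates a unit boost in every member, so coordinates near $\mathcal B$ and frames can be chosen to keep these data fixed.

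The first term of $S$ is Wald's. The second is the Noether charge of a rigid boost of the frame. A rigid charge plays a similar role for black holes with time-periodic scalar hair \cite{HR}, and a volume integral for the entropy was found in the Einstein-equivalent torsion theory in \cite{Hammad}.

By Result 6, spherical horizons in four dimensions must be treated on the future horizon. We do this for the theory \eqref{Lphi}, in any sector. Assume that the fields and perturbations are smooth there. Assume also that, near the horizon, the background and perturbed metrics have the Gaussian null form
\begin{equation}
ds^2=2\,dv\,dr-\big(2\kappa r+O(r^2)\big)dv^2+2r\beta_i\,dv\,dx^i+\gamma_{ij}dx^idx^j ,
\end{equation}
with $\kappa$ constant, all coefficients independent of $v$, and $\xi=\partial_v$. On a section $\mathcal H$ of the horizon $r=0$ we have $\mathring\Gamma^r{}_{vr}=-\kappa$ and $\mathring\Gamma^r{}_{ij}=0$. Hence
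\begin{equation}
K^{rv}_\xi=2\kappa\phi\sqrt\gamma,\qquad \mathring\Theta^r=2\,\delta\mathring\Gamma^r{}_{vr}=-2\,\delta\kappa,\qquad B^r=\xi^\mu B_\mu .
\end{equation}
The terms in $\delta\kappa$ cancel in $k^{rv}_\parallel=\delta K^{rv}_\xi+\Theta^r+\vartheta^r$, and Eq.~\eqref{balance} gives
\begin{align}\label{law2}
\delta\mathcal Q_\xi(\Sigma)={}&\frac\kappa{2\pi}\,\delta\oint_{\mathcal H}\frac{\phi\sqrt\gamma}{4G}\,d^{D-2}x
+\frac1{16\pi G}\oint_{\mathcal H}\big(\vartheta^r-\sqrt\gamma\,\xi^\mu B_\mu\,\delta\phi\big)d^{D-2}x\nonumber\\
&+\frac1{16\pi G}\,\delta\!\int_{\mathcal V}\sigma_\xi .
\end{align}
For $\xi=\partial_t+\Omega_{\rm H}\partial_\varphi$, the left side is $\delta M-\Omega_{\rm H}\delta J$ as measured on $\Sigma$. The commonly used entropy $f'\times{\rm Area}/4G$ obeys this first law exactly when the last two terms add up to zero. This makes precise the failure noticed in \cite{MLM}, and extends the analysis to $f(\mathbb Q)$ gravity.

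\subsection{An exact family in $f(\mathbb T)$ gravity}

Let $n=D-2$, let $x^i$ be coordinates on a flat torus of volume $\mathcal A_0$, and let $a$ be a constant. With $\phi=\phi(r)$ and $F=F(r)$, take
\begin{equation}\label{frame}
\omega^+=e^{av}dv,\qquad \omega^-=e^{-av}\big(\phi\,dr-\tfrac12F\,dv\big),\qquad \omega^i=r\,dx^i .
\end{equation}
The metric is $ds^2=-F\,dv^2+2\phi\,dv\,dr+r^2dx^idx^i$. The vector $\xi=\partial_v$ is a generalized Killing vector, with $\mathcal L_\xi\omega^\pm=\pm a\,\omega^\pm$. From now on a prime denotes $d/dr$. The non-zero connection components are
\begin{equation}
\Gamma^v{}_{vv}=-\Gamma^r{}_{vr}=a,\quad \Gamma^r{}_{vv}=\frac{aF}\phi,\quad \Gamma^r{}_{rv}=-\frac{F'}{2\phi},\quad \Gamma^r{}_{rr}=\frac{\phi'}\phi,\quad \Gamma^i{}_{rj}=\frac{\delta^i_j}r .
\end{equation}
They give $B_v=F'/\phi-2a$, $B_r=2n/r$, and
\begin{gather}
\mathbb G=\frac{n(r^{n-1}F)'}{\phi^2r^n}-\frac{2an}{\phi r},\\
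Y_{rr}=\frac{n\phi'}r,\qquad Y_{vr}=Y_{rv}=\Big(\frac{F'}{2\phi}-a\Big)\phi',\qquad Y_{ij}=\frac{F\phi'}{r\phi^2}\,g_{ij},\\
\mathring R_{rr}=\frac{n\phi'}{r\phi},\qquad \mathring R_{vr}=-\frac{(r^nF'/\phi)'}{2r^n},\qquad \mathring R_{ij}=-\frac{(r^{n-1}F/\phi)'}{\phi r^n}\,g_{ij}.
\end{gather}
For each of $Y$, $\mathring R$ and $g$, the $vv$ component is $-F/\phi$ times the $vr$ component.

The $rr$ component of Eq.~\eqref{eom} holds identically. With $W(\phi)=\phi U(\phi)$, the $ij$ components and the scalar equation reduce to
\begin{equation}\label{sol}
n(r^{n-1}F)'=-r^nW,\qquad \frac{dW}{d\phi}=-\frac{2an}r .
\end{equation}
The $vr$ component reads $F''+nF'/r=2a\phi'-2W/n$, which follows from Eq.~\eqref{sol} by differentiation. So Eq.~\eqref{sol} solves all the field equations: $\phi$ is found algebraically and $F$ by one quadrature. For $a=0$ and constant $\phi$ one recovers the known vacuum solutions with constant torsion scalar \cite{planar}. For $a\neq0$ the field $\phi$ is not constant.

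Let $F(r_h)=0$. The surface gravity is $\kappa=F'/2\phi=-r_hU/2n$, evaluated at $r_h$. Hence $a=\kappa$ holds exactly when $dU/d\phi=0$ at the horizon. In that case put $r_*=\int\phi\,dr/F$, $x_+=e^{\kappa v}$ and $x_-=e^{2\kappa r_*-\kappa v}$. Then
\begin{equation}
\omega^+=\frac{dx_+}\kappa,\qquad \omega^-=\frac{F\,dx_-}{2\kappa\,x_+x_-},
\end{equation}
so the coframe is smooth at the bifurcation torus.

For example, $f=\mathbb G-2\Lambda+\alpha\mathbb G^2$ has $U=2\Lambda+(\phi-1)^2/4\alpha$. Its solutions with $a=\kappa$ are
\begin{equation}\label{bh}
\kappa=-\frac{\Lambda r_h}n,\qquad \phi=\frac{2+\sqrt{1-24\alpha\Lambda(1-r_h/r)}}3,\qquad F=-\frac1{nr^{n-1}}\int_{r_h}^r s^nW(\phi(s))\,ds .
\end{equation}
For $\Lambda<0$ and small $|\alpha\Lambda|$ we have $W<0$, so $F>0$ for all $r>r_h$.

In $D=4$ and for small $\alpha\neq0$, these black holes satisfy the hypotheses of Result 5. Condition (i) holds because $H_{vv}=-\kappa F\phi'/\phi\neq0$. Condition (ii) holds because the Ricci eigenvalues along $\partial_v$ and $\partial_i$ differ by $\phi'\phi^{-3}(F'/2-F/r-\kappa\phi)$, and the bracket tends to $\kappa(r_h^2/r^2-1)$ as $\alpha\to0$. Since $A\neq0$, their energy has no local ADT potential.

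We now check Result 2 on the whole family \eqref{sol}. Equations \eqref{kphi}, \eqref{Tphi} and \eqref{table} give $\vartheta^r=0$ and
\begin{equation}\label{check}
k^{rv}_\parallel=-nr^{n-1}\delta F+2ar^n\delta\phi,\qquad \delta\sigma^v_\xi=2ar^n\delta\phi' .
\end{equation}
From Eq.~\eqref{sol},
\begin{equation}
\partial_rk^{rv}_\parallel=r^n\Big(\frac{dW}{d\phi}+\frac{2an}r\Big)\delta\phi+2ar^n\delta\phi'=\delta\sigma^v_\xi ,
\end{equation}
as required. For $a=\kappa$, integrate from $r_h$ to a radius $r_\Sigma$ and use $\delta F(r_h)=-F'\delta r_h$. The result is
\begin{equation}
\delta\mathcal Q_\xi(\Sigma)=\frac\kappa{2\pi}\,\delta\left[\frac{\mathcal A_0}{4G}\Big(\phi(r_h)\,r_h^n+\int_{r_h}^{r_\Sigma}r^n\phi'\,dr\Big)\right],
\end{equation}
which is Eq.~\eqref{law1}. For the solutions \eqref{bh} in $D=4$, the integral equals $-4\alpha\Lambda\,r_h(r_\Sigma-r_h)+O(\alpha^2)$. The bulk term thus contributes already at first order in $\alpha$.

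The same family shows that $\vartheta$ cannot be dropped even in the Einstein-equivalent theory. For $L=\mathbb G-2\Lambda$ in sector (M), Eq.~\eqref{K} gives $K^{\mu\nu}_\xi=2\sqrt{-g}\,(N^\mu{}_\lambda{}^\nu\xi^\lambda+\xi^{[\mu}B^{\nu]})$, and the teleparallel prescription of \cite{DZ} keeps only $\delta K_\xi$. On the planar anti-de Sitter black hole, with $\phi=1$ and $a=0$, this is $\delta K^{rv}_\xi=-2nr^{n-1}\delta F$. That is twice the value in Eq.~\eqref{check}, which is the one that gives the mass of general relativity.

\section{Conclusions}\label{s6}

We have obtained the off-shell ADT identity for Palatini theories of any derivative order, with the connection free or flat. For a flat connection it contains the Noether current of a rigid transformation, and Result 3 states exactly when this current can be absorbed into a local potential. The Einstein-equivalent theories always allow it. Non-degenerate solutions of the quadratic torsion and $f(\mathbb T)$ theories allow it only when the Killing vector leaves the frame invariant. Non-degenerate solutions of the quadratic non-metricity and $f(\mathbb Q)$ theories never do. These statements concern potentials obeying a Gauss law, and they do not exclude charges defined at infinity or on one chosen boundary.

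For black holes, we found a topological obstruction to smooth invariant flat connections at the bifurcation surface, derived the first laws \eqref{law1} and \eqref{law2}, and checked the bulk term on exact solutions.

Some questions remain open. The criterion also applies to quadratic theories that violate Eq.~\eqref{condM} or \eqref{condS}, such as one-parameter new general relativity, and to backgrounds with constant $\phi$, but we have not evaluated it there. We have also not treated perturbations that change the holonomy, or the integrability of $\delta\mathcal Q_\xi$ in general.

\begin{thebibliography}{99}
\bibitem{ADM} R. Arnowitt, S. Deser and C. W. Misner, arXiv:gr-qc/0405109.
\bibitem{ADT} L. F. Abbott and S. Deser, Nucl. Phys. B \textbf{195}, 76 (1982); S. Deser and B. Tekin, Phys. Rev. Lett. \textbf{89}, 101101 (2002).
\bibitem{IW} R. M. Wald, Phys. Rev. D \textbf{48}, R3427 (1993); V. Iyer and R. M. Wald, Phys. Rev. D \textbf{50}, 846 (1994).
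\bibitem{AT} I. M. Anderson and C. G. Torre, Phys. Rev. Lett. \textbf{77}, 4109 (1996).
\bibitem{BB} G. Barnich and F. Brandt, Nucl. Phys. B \textbf{633}, 3 (2002).
\bibitem{offshell} A. Bouchareb and G. Cl\'ement, Class. Quantum Grav. \textbf{24}, 5581 (2007); W. Kim, S. Kulkarni and S.-H. Yi, arXiv:1306.2138; S. Hyun, J. Jeong, S.-A. Park and S.-H. Yi, Phys. Rev. D \textbf{90}, 104016 (2014).
\bibitem{Hehl} F. W. Hehl, J. D. McCrea, E. W. Mielke and Y. Ne'eman, Phys. Rep. \textbf{258}, 1 (1995).
\bibitem{Obukhov} Y. N. Obukhov, F. Portales-Oliva, D. Puetzfeld and G. F. Rubilar, Phys. Rev. D \textbf{92}, 104010 (2015).
\bibitem{BMR} G. Barnich, P. Mao and R. Ruzziconi, arXiv:2004.15002.
\bibitem{DZ} H.-F. Ding and X.-H. Zhai, \emph{Off-shell ADT conserved quantities in Palatini gravity}, arXiv preprint (November 2020).
\bibitem{HKW} L. Heisenberg, S. Kuhn and L. Walleghem, arXiv:2203.13914.
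\bibitem{RB} O. Ram\'irez and Y. Bonder, arXiv:2512.11196.
\bibitem{EPT} E. D. Emtsova, A. N. Petrov and A. V. Toporensky, arXiv:1910.08960; arXiv:2212.03755.
\bibitem{Hammad} F. Hammad et al., arXiv:1912.08811.
\bibitem{trinity} J. Beltr\'an Jim\'enez and T. S. Koivisto, arXiv:2111.04716; D. A. Gomes, J. Beltr\'an Jim\'enez and T. S. Koivisto, arXiv:2205.09716.
\bibitem{Koivisto} T. S. Koivisto, \emph{Hamiltonian surface charges in General Parallel Relativity}, arXiv:2610.16799.
\bibitem{MLM} R.-X. Miao, M. Li and Y.-G. Miao, arXiv:1107.0515.
\bibitem{Hohmann} M. Hohmann, Universe \textbf{7}, 114 (2021).
\bibitem{HJKP} M. Hohmann, L. J\"arv, M. Kr\v{s}\v{s}\'ak and C. Pfeifer, Phys. Rev. D \textbf{100}, 084002 (2019).
\bibitem{Wald90} R. M. Wald, J. Math. Phys. \textbf{31}, 2378 (1990).
\bibitem{GTQ} J. Beltr\'an Jim\'enez, L. Heisenberg, D. Iosifidis, A. Jim\'enez-Cano and T. S. Koivisto, Phys. Lett. B \textbf{805}, 135422 (2020).
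\bibitem{primary} D. Blixt, M. Hohmann and C. Pfeifer, Phys. Rev. D \textbf{99}, 084025 (2019); F. D'Ambrosio and L. Heisenberg, JHEP \textbf{02}, 170 (2021); C. Ferrara, A. Golovnev and M. J. Guzm\'an, arXiv:2605.30221.
\bibitem{Eisenhart} L. P. Eisenhart, \emph{Riemannian Geometry} (Princeton University Press, 1926).
\bibitem{DFHK} F. D'Ambrosio, S. D. B. Fell, L. Heisenberg and S. Kuhn, Phys. Rev. D \textbf{105}, 024042 (2022).
\bibitem{Milnor} J. Milnor, Comment. Math. Helv. \textbf{32}, 215 (1958).
\bibitem{BMK} R. Bott and J. Milnor, Bull. Amer. Math. Soc. \textbf{64}, 87 (1958); M. Kervaire, Proc. Natl. Acad. Sci. USA \textbf{44}, 280 (1958).
\bibitem{singular} Y. N. Obukhov and J. G. Pereira, arXiv:gr-qc/0212080; A. A. Coley, N. T. Layden and D. F. L\'opez, arXiv:2503.13215.
\bibitem{LCH} D. F. L\'opez, A. A. Coley and R. J. van den Hoogen, arXiv:2606.22121.
\bibitem{HR} C. A. R. Herdeiro and E. Radu, Phys. Rev. Lett. \textbf{112}, 221101 (2014).
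\bibitem{planar} Z.-F. Mai and H. L\"u, arXiv:1704.05919; A. Awad et al., arXiv:2207.00059.
\end{thebibliography}

\end{document}
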